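\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}\newcommand{\bN}{\mathbf N}\newcommand{\bD}{\mathbf D}
\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}
\newcommand{\DJC}{\mathcal D^{JC}}\newcommand{\dd}{\,\mathrm d}
\newcommand{\head}[2]{\medskip\noindent{\bf #1}~{\em (#2)}\ }

\begin{document}
\title{On the Delay Needed for Sequential Coding to Match Joint Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential coding of $T$ jointly Gaussian frames is considered, with a frame-delay $d$ and a separate MSE constraint on each frame. Ma and Ishwar showed that for $k$-th order Gauss--Markov sources, delay $k$ attains the joint coding rate if the MSE tuple satisfies a semidefiniteness condition. Here the comparison is carried out for all nonsingular Gaussian sources, all delays, and all MSE tuples. The minimum sum-rate is shown to be the largest joint coding rate in a family of anticipative perturbations of the source, and the set of tuples at which nothing is lost to joint coding is determined exactly. The semidefiniteness condition turns out to be a sharp threshold: if the source does not split into independent parts, then at almost every tuple which violates the condition and has all constraints binding, no delay short of $T-1$ suffices. The loss is nevertheless at most $5k/(8(d+1))$ nats per frame for every $k$-th order source and every tuple, and this order is optimal for $d\ge k$. For a fixed stationary source with a positive rational spectrum, $d^3$ times the loss converges to a universal constant times the sum of the squared logarithmic slopes of the spectrum at the water level.
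\end{abstract}

\section{Introduction}

A video coder which may wait for $d$ further frames before reproducing the current one lies between a causal coder and a joint coding (JC) system, which processes all $T$ frames together. Building on the sequential coding model of Viswanathan and Berger \cite{VB}, Ma and Ishwar \cite{MI} gave a single-letter description of such systems. Their main finding about delay \cite[Corollary~5.2]{MI} is that for a $k$-th order Gauss--Markov source with covariance $\Sigma$, delay $k$ attains the JC rate at all MSE tuples in
\[
\DJC=\{\bD\in(0,\infty)^T:\ \Sigma\succeq\diag(\bD)\}.
\]
They also showed by example that this can fail outside $\DJC$, and noted that the matching regions are nested in $d$. The aim of this paper is to determine these regions, and the size of the loss outside them.

The closest later work is by Cai, Chen and Khisti \cite{CCK}, who extended the sufficiency of delay $k$, on a nontrivial distortion region, to general $k$-th order Markov sources with positive distributions. Much earlier, Pinsker and Gorbunov \cite{PG} found small-distortion asymptotics of the delayed rate-distortion function of a stationary Gaussian sequence. Zamir, Kochman and Erez \cite{ZKE} realized Shannon's function by prediction with pre- and post-filters, in general with unbounded delay, and observed that causality costs at most half a bit per sample. Finer zero-delay bounds are in \cite{DO}. The semidefinite program of Tanaka et al.\ \cite{TKPM}, applied to an augmented state, allows the delayed sum-rate to be computed numerically. The JC problem itself is treated in \cite{XL,Chen}.

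In contrast to these sufficient conditions, bounds and algorithms, we obtain the following.
\begin{itemize}
\item A formula for the minimum sum-rate (Theorem~1), and a necessary and sufficient condition for JC-optimality (Theorem~2). Neither restricts the Markov order, the delay, or the distortions.
\item A converse to the result of \cite{MI} (Theorem~3). On $\DJC$ the least JC-optimal delay equals the Markov order. For an irreducible source it is $T-1$ at almost every binding tuple outside $\DJC$.
\item The worst-case loss per frame over $k$-th order sources and all tuples, which is $\Theta(\min\{1,k/(d+1)\})$ (Theorem~4).
\item The exact asymptotics, of order $d^{-3}$, of the loss for a fixed stationary source (Theorem~5).
\end{itemize}

Section~II formulates the problem. Sections~III and~IV treat the sum-rate and JC-optimality, and Sections~V and~VI the size of the loss. Section~VII concludes. The longer proofs are in the appendices.

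{\bf Notation:} Logarithms are natural, $x_\pm=\max(\pm x,0)$, and $X^j=(X_1,\ldots,X_j)$. An index larger than $T$ is read as $T$. Matrices carry the Frobenius inner product and norm. Scalar functions act on symmetric matrices through the spectral theorem; this defines $M_+$, $\min(I,M)$ and $\max(I,M)$. The bandwidth of a symmetric $M$ is the least $d\ge0$ such that $M_{ij}=0$ for $|i-j|>d$. For a $2\pi$-periodic $g$, $\langle g\rangle$ is its mean over a period.

\section{Problem formulation}

\subsection{Source model}
The frames are spatially iid, and the $T$ values at one pixel form a vector $\bX\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$ and $T\ge2$. Let $K=\Sigma^{-1}$ and write $\bX=L\bW$, where $L$ is lower triangular and $\bW\sim\mathcal N(0,I)$. The {\em Markov order} is the bandwidth of $K$. It is at most $k$ exactly when each row $j$ of $L^{-1}$ is supported in $[j-k,j]$.

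Join $i$ and $j$ by an edge if $\Sigma_{ij}\ne0$. The {\em components} of a set of frames are the connected components of the subgraph which it induces. The source is {\em irreducible} if the whole graph is connected, that is, if the frames do not split into two independent groups.

\subsection{Delayed sequential coding systems}
Call a reproduction $\bY$ {\em $d$-admissible} if $Y^j-X^{j+d}-\bX$ is a Markov chain for every $j$. In that case
\begin{equation}\label{indep}
(X^{j+d},Y^j)\ \text{ is independent of }\ (W_i)_{i>j+d}.
\end{equation}
By \cite[Corollaries~5.1 and~6.1]{MI}, the single-letter minimum sum-rate of a system whose encoding and decoding delays add up to $d$ is
\begin{equation}\label{Rd}
R_d(\bD)=\inf\{I(\bX;\bY):\ \bY\text{ is $d$-admissible},\ E(X_j-Y_j)^2\le D_j\ \forall j\}.
\end{equation}
Like the Gaussian results of \cite{MI}, all our statements concern this function. The JC rate is $R^{JC}=R_{T-1}$. Let $d^*(\bD)$ be the least $d\ge0$ with $R_d(\bD)=R^{JC}(\bD)$.

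The admissible kernels form a convex set, so $R_d$ is finite, convex and nonincreasing on $(0,\infty)^T$. Taking a subgradient gives
\begin{equation}\label{lag}
2R_d(\bD)=\max_{\lambda\ge0}\{\cL_d(\lambda)-\lambda\cdot\bD\},\qquad
\cL_d(\lambda):=\inf_{\bY\ d\text{-admissible}}\Big\{2I(\bX;\bY)+\sum_j\lambda_jE(X_j-Y_j)^2\Big\}.
\end{equation}

\subsection{The JC system}
For $x\ge0$ and a square matrix $M$, put
\[
F(x)=\min(1,x)+\log\max(1,x),\qquad \Gamma(x)=x-F(x),\qquad \Phi(M)=\tr\Gamma(MM^\top).
\]
The derivative $\Gamma'(x)=(1-1/x)_+$ is continuous, so $\Phi$ is differentiable, with gradient $2\Gamma'(MM^\top)M$. Reverse water-filling \cite{Berger}, in Lagrangian form, says that for every random vector $\bV$,
\begin{equation}\label{rwf}
2I(\bW;\bV)+E\|M\bW-\bV\|^2\ \ge\ \tr F(MM^\top)=\|M\|^2-\Phi(M).
\end{equation}
Equality holds, with error covariance $\min(I,MM^\top)$, for
\begin{equation}\label{chan}
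\bV=\Gamma'(MM^\top)M\bW+\bN,\qquad \bN\sim\mathcal N(0,\Gamma'(MM^\top))\ \text{ independent of }\bW.
\end{equation}

For $\lambda\ge0$ let
\[
\Lambda=\diag(\lambda),\qquad A=\Lambda^{1/2}L,\qquad P=\Gamma'(AA^\top)=\Gamma'(\Lambda^{1/2}\Sigma\Lambda^{1/2}).
\]
By \cite{XL}, $2R^{JC}(\bD)$ is the minimum of $\log\det(\Sigma Q^{-1})$ over $0\prec Q\preceq\Sigma$ with $Q_{jj}\le D_j$ for all $j$. Strict convexity makes the minimizer $Q_\bD$ unique. Likewise, $\log\det(\Sigma Q^{-1})+\tr\Lambda Q$ has the unique minimizer $L\max(I,A^\top A)^{-1}L^\top$ on $0\prec Q\preceq\Sigma$, and its minimum is $\cL_{T-1}(\lambda)=\tr F(AA^\top)$.

A maximizer $\lambda$ in (\ref{lag}) for $d=T-1$ is called a {\em multiplier} of $\bD$. For a multiplier, the two minimizers above coincide and complementary slackness holds. Hence
\begin{equation}\label{kkt}
Q_\bD^{-1}-K=\Lambda^{1/2}P\Lambda^{1/2},\qquad \lambda_jD_j=[\min(I,AA^\top)]_{jj}.
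\end{equation}
We call $\bD$ {\em binding} if it has a multiplier with all entries positive.

\section{Results for general Gaussian sources}

\subsection{Minimum sum-rate}
Let $\cU_d$ be the space of $T\times T$ matrices supported on $\{(i,j):j>i+d\}$. For $B\in\cU_d$, the source $\bX+B\bW$ perturbs each frame by innovations which arrive after that frame has been reproduced.

\head{Theorem 1}{Minimum sum-rate} For all $d\ge0$ and $\lambda\ge0$,
\begin{equation}\label{dual}
\cL_d(\lambda)=\|A\|^2-\min_{B\in\cU_d}\Phi(A+B).
\end{equation}
Moreover, if $R^{JC}_B$ denotes the JC rate of the source $\bX+B\bW$, then for every $\bD$,
\begin{equation}\label{maxjc}
R_d(\bD)=\max_{B\in\cU_d}R^{JC}_B\Big(\big(D_j+(BB^\top)_{jj}\big)_{j=1}^T\Big).
\end{equation}

\begin{IEEEproof}
Let $\bY$ be $d$-admissible, $\bV=\Lambda^{1/2}\bY$, and $B\in\cU_d$. By (\ref{indep}),
\begin{equation}\label{pyth}
E\|(A+B)\bW-\bV\|^2=E\|A\bW-\bV\|^2+\|B\|^2 .
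\end{equation}
Also $\|A+B\|^2=\|A\|^2+\|B\|^2$. So (\ref{rwf}) with $M=A+B$ gives ``$\ge$'' in (\ref{dual}).

Since $\Gamma(x)\ge x/2-1$, the minimum in (\ref{dual}) is attained, say at $B$. With $M=A+B$, the gradient $2\Gamma'(MM^\top)M$ is orthogonal to $\cU_d$. Thus the vector $\bV$ of (\ref{chan}) is $d$-admissible. It therefore satisfies (\ref{pyth}), as well as equality in (\ref{rwf}). Taking $Y_j=V_j/\sqrt{\lambda_j}$ if $\lambda_j>0$, and $Y_j=0$ otherwise, gives ``$\le$''.

In (\ref{maxjc}), ``$\ge$'' follows from (\ref{indep}) and data processing. For the reverse inequality, take $\lambda$ optimal in (\ref{lag}) and a minimizer in (\ref{dual}). Setting its rows with $\lambda_j=0$ to zero decreases $M^\top M$, and so does not increase $\Phi$. Hence some minimizer has the form $\Lambda^{1/2}B$ with $B\in\cU_d$. By (\ref{rwf}), twice the JC rate in (\ref{maxjc}) for this $B$ is at least
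\[
\|A+\Lambda^{1/2}B\|^2-\Phi(A+\Lambda^{1/2}B)-\lambda\cdot\bD-\|\Lambda^{1/2}B\|^2=\cL_d(\lambda)-\lambda\cdot\bD=2R_d(\bD).
\]
\end{IEEEproof}

The minimization in (\ref{dual}) is a completion problem of the Nehari--Arveson type \cite{Arv}, with $\Phi$ in place of the operator norm.

\head{Corollary 1.1}{Delay and bandwidth} If $\lambda$ is a multiplier of $\bD$, then $d^*(\bD)$ is at least the bandwidth of $P$. Equality holds if all $\lambda_j>0$.

\begin{IEEEproof}
Suppose $R_d(\bD)=R^{JC}(\bD)$. Then $\cL_d(\lambda)\le\cL_{T-1}(\lambda)$ by (\ref{lag}). So $B=0$ is a minimizer in (\ref{dual}), and $PA\perp\cU_d$. Right multiplication by the lower triangular matrix $L^{-1}$ preserves this property, so $P\Lambda^{1/2}\perp\cU_d$. Column $j$ of $P$ vanishes if $\lambda_j=0$. Hence $P\perp\cU_d$, and the symmetric matrix $P$ has bandwidth at most $d$.

Conversely, suppose that all $\lambda_j>0$ and that $P$ has bandwidth at most $d$. Take $\bV$ from (\ref{chan}) with $M=A$. Then $\bY=\Lambda^{-1/2}\bV$ is $d$-admissible, has distortions $\bD$ by (\ref{kkt}), and satisfies $2I(\bX;\bY)=\cL_{T-1}(\lambda)-\lambda\cdot\bD=2R^{JC}(\bD)$.
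\end{IEEEproof}

\subsection{The exact region of JC-optimality}
The next criterion also covers tuples with slack constraints. Let $J=Q_\bD^{-1}-K\succeq0$. Partition $J$ after its $m$-th row and column, and set
\[
J_{[m]}=\begin{pmatrix}J_{11}-J_{12}J_{22}^{\dagger}J_{21}&0\\0&0\end{pmatrix},\qquad J_{[0]}=0,\quad J_{[T]}=J,
\]
where $\dagger$ is the pseudoinverse. This is the largest positive semidefinite matrix which is $\preceq J$ and vanishes outside the leading $m\times m$ block \cite{And}.

\head{Theorem 2}{JC-optimality region} For all $d$ and $\bD$, $R_d(\bD)=R^{JC}(\bD)$ if and only if
\begin{equation}\label{crit}
\big[(K+J_{[j+d]})^{-1}\big]_{jj}\le D_j,\qquad j=1,\ldots,T.
\end{equation}

\begin{IEEEproof}
Suppose that (\ref{crit}) holds. We use linear sensors followed by an estimator, as in \cite{TKPM}. By maximality, $J_{[m]}$ increases with $m$. Let $\mathbf U_m=(J_{[m]}-J_{[m-1]})^{1/2}\bX+\bN_m$, with independent standard Gaussian noises. This vector depends on the source only through $X^m$. So $Y_j=E[X_j|\mathbf U_1,\ldots,\mathbf U_{j+d}]$ defines a $d$-admissible reproduction, whose MSEs are the left sides of (\ref{crit}). Its rate is at most $\frac12\log\det(I+\Sigma J)=R^{JC}(\bD)$.

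Conversely, let $\bY$ be feasible in (\ref{Rd}), and let $Q_j$ be the error covariance of the best affine estimate of $\bX$ from $Y^j$. Then
\[
Q_T\preceq Q_j\preceq\Sigma,\qquad (Q_j)_{jj}\le D_j,\qquad \det Q_T\ge e^{-2I(\bX;\bY)}\det\Sigma ,
\]
the last by the maximum entropy property of the Gaussian. By (\ref{indep}), $L^\top Q_j^{-1}L-I$ vanishes outside the leading block of size $j+d$. As $L^{-1}$ is lower triangular, so does $Q_j^{-1}-K$. Now let $R_d(\bD)=R^{JC}(\bD)$, and pass to a subsequential limit of $(Q_1,\ldots,Q_T)$ along a minimizing sequence. The limit $Q_T$ is optimal for the JC problem, so it equals $Q_\bD$. Therefore $0\preceq Q_j^{-1}-K\preceq J$. Maximality gives $Q_j^{-1}-K\preceq J_{[j+d]}$, and (\ref{crit}) follows.
\end{IEEEproof}

\section{Necessity of the semidefiniteness condition}

\head{Theorem 3}{Least JC-optimal delay}

\noindent(i) If $\bD\in\DJC$, then $\bD$ is binding and $d^*(\bD)$ equals the Markov order.

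\noindent(ii) For Lebesgue-almost every $\bD$, every component $C$ of the support of a multiplier of $\bD$ satisfies
\[
\Sigma_C\succeq\diag(\bD_C)\qquad\text{or}\qquad d^*(\bD)\ge\max C-\min C .
\]
In particular, for an irreducible source, $d^*(\bD)=T-1$ at almost every binding $\bD\notin\DJC$.

\noindent(iii) For an irreducible first-order source with $T\ge3$, $d^*(\bD)\ge\max(2,T-2)$ at {\em every} binding $\bD\notin\DJC$ with $R^{JC}(\bD)>0$.
\medskip

Part (ii) rests on the following fact, proved in Appendix~A.

\medskip\noindent{\bf Lemma} Let $\Sigma$ be an irreducible positive definite $n\times n$ matrix, $n\ge2$. For every $\lambda\in(0,\infty)^n$ outside the zero set of a certain nonzero polynomial, the following holds. If $\Lambda^{1/2}\Sigma\Lambda^{1/2}$ has eigenvalues on both sides of $1$, then $P_{1n}\ne0$.
\medskip

\begin{IEEEproof}[Proof of Theorem 3]
(i) On $\DJC$, Hadamard's inequality gives $Q_\bD=\diag(\bD)$. For $\lambda_j=1/D_j$ we have $AA^\top\succeq I$ and $\cL_{T-1}(\lambda)-\lambda\cdot\bD=\log\det(\Lambda\Sigma)=2R^{JC}(\bD)$. So $\lambda$ is a multiplier, and $P=I-\Lambda^{-1/2}K\Lambda^{-1/2}$ has the bandwidth of $K$. Apply Corollary~1.1.

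(ii) The matrices $AA^\top$ and $P$ are block diagonal along the components of the support of $\lambda$. Fix a connected set $C$ with $|C|\ge2$; singletons need no proof. Whenever $C$ is a component, (\ref{kkt}) expresses $\bD_C$ as a fixed locally Lipschitz function of $\lambda_C\in(0,\infty)^C$. Such a function maps null sets to null sets. Discard all $\bD$ for which $\bD_C$ lies in the image of the exceptional set of the Lemma for $\Sigma_C$, or equals $(\Sigma_{jj})_{j\in C}$. Doing so for every $C$ removes a null set.

Take a remaining $\bD$ and a component $C$, and consider the eigenvalues of $\Lambda_C^{1/2}\Sigma_C\Lambda_C^{1/2}$. They are not all $\le1$, since (\ref{kkt}) would then give $D_j=\Sigma_{jj}$ on $C$. If all are $\ge1$, then $D_j=1/\lambda_j$ on $C$, and $\Sigma_C\succeq\diag(\bD_C)$. Otherwise $P_{\min C,\max C}\ne0$ by the Lemma, and Corollary~1.1 applies.

(iii) For a positive multiplier, $\widetilde K=\Lambda^{-1/2}K\Lambda^{-1/2}$ is tridiagonal with nonzero subdiagonal entries. So its eigenvalues $\kappa_1<\cdots<\kappa_T$ are simple. By (\ref{kkt}), $R^{JC}(\bD)>0$ forces $\kappa_1<1$, and $\bD\notin\DJC$ forces $\kappa_T>1$. We have $P=p(\widetilde K)$, where the polynomial $p$, of degree at most $T-1$, interpolates $(1-x)_+$ at the $\kappa_i$. Since $\widetilde K^m$ has bandwidth exactly $m$ for $m<T$, Corollary~1.1 gives $d^*(\bD)=\deg p$.

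The interpolation points over $\kappa_1,\kappa_2,\kappa_T$ are not collinear, so $p''\not\equiv0$. Suppose that $\ell$ eigenvalues are less than $1$. Apply Rolle's theorem twice to $p(x)-(1-x)$ on $[\kappa_1,\kappa_\ell]$, and twice to $p$ on $[\kappa_{\ell+1},\kappa_T]$. This gives at least $(\ell-2)+(T-\ell-2)=T-4$ zeros of $p''$. Hence $\deg p\ge\max(2,T-2)$.
\end{IEEEproof}

The last statement in (ii) is not vacuous: for an irreducible source, all tuples in a neighborhood of $\DJC$ are binding. Indeed, multipliers are locally bounded by (\ref{kkt}). So if non-binding tuples converged to some $\bD\in\DJC$, then by continuity $\bD$ would have a multiplier with some $\lambda_j=0$. By (\ref{kkt}), row $j$ of $\diag(\bD)^{-1}-K$ would vanish, and $X_j$ would be independent of the other frames.

Thus, for an irreducible source of Markov order $k$, raising the delay from $k$ to $T-2$ adds only a null set of binding tuples to the matching region. This null set can be nonempty.

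\medskip\noindent{\em Counter examples:} Let $T\ge4$ be even and $D_j=[\min(I,\Sigma)]_{jj}$. By (\ref{chan}), $\lambda=(1,\ldots,1)$ is a multiplier. Then $P=(I-K)_+$ and $Q_\bD^{-1}=I+(K-I)_+$, so $\bD\notin\DJC$ whenever $(K-I)_+$ is not diagonal.

(a) Let $K=I-\Omega/3$, where $\Omega$ is the adjacency matrix of the path. Since $|\Omega|$ is a polynomial in $\Omega^2$, its entries with $i-j$ odd vanish. So $(K-I)_+=(|\Omega|-\Omega)/6$ is not diagonal, and $P=(|\Omega|+\Omega)/6$ has $P_{1T}=0$. Hence $d^*(\bD)=T-2$, and (iii) is sharp.

(b) Let $p_i=e_{2i-1}-e_{2i}$ for $i\le T/2$, and $q_i=e_{2i-1}+\cdots+e_{2i+2}$ for $i<T/2$. The matrix $K=I+\sum q_iq_i^\top-\frac14\sum p_ip_i^\top$ defines an irreducible third-order source. As $p_i\perp q_l$ for all $i,l$, we have $(K-I)_+=\sum q_iq_i^\top$ and $P=\frac14\sum p_ip_i^\top$. Hence $d^*(\bD)=1$, and (iii) does not extend to all Markov orders.

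\section{Rate loss for $k$-th order Gauss--Markov sources}

\head{Theorem 4}{Worst-case loss}

\noindent(i) For every Gaussian source of Markov order at most $k$, and all $d$ and $\bD$,
\[
R_d(\bD)-R^{JC}(\bD)\le\frac58\,r,\qquad r:=\min\Big\{T,\ k\Big\lfloor\frac{T-1}{d+1}\Big\rfloor\Big\}.
\]
(ii) There is an absolute constant $c>0$ with the following property. For all $k\ge1$ and $d\ge0$, some stationary $k$-th order source and some common distortion $D_j=D$ satisfy $\lim_{T}\frac1T(R_d(\bD)-R^{JC}(\bD))\ge c\,k/(k+d)$.
\medskip

Cutting a source into blocks is an old device \cite{WZ}. The usual estimate charges the mutual information between the blocks, which is unbounded as the correlations approach one. The bound in (i) does not depend on the correlations. Part (ii) is proved in Appendix~D.

\begin{IEEEproof}[Proof of (i)]
By (\ref{lag}) it suffices to show $\cL_d(\lambda)\le\cL_{T-1}(\lambda)+5r/4$. Since $\cL_d$ is nondecreasing and $\cL_{T-1}$ is continuous, we may assume that all $\lambda_j>0$. After rescaling the frames, $\Lambda=I$.

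Cut the frames into consecutive blocks of length $d+1$, the last possibly shorter. Write $K=\sum_jc_jc_j^\top$, where $c_j^\top$ is row $j$ of $L^{-1}$. Delete the terms whose support meets more than one block. There are at most $k$ of them per cut. The result $K_0$ is block diagonal, with $0\preceq K_0\preceq K$ and $\operatorname{rank}(K-K_0)\le r$.

Let $H=(I-K_0)_+$ and $\bY=H\bX+\bN$, with independent $\bN\sim\mathcal N(0,H)$. This is $d$-admissible, and $2I(\bX;\bY)=\log\det(K+H)-\log\det K$. Put $Z=\max(I,K_0)^{-1}$, so that $I-H=K_0Z$. From $K_0\preceq K$ we get $K_0\Sigma K_0\preceq K_0$, and hence
\[
E\|\bX-\bY\|^2=\tr(ZK_0\Sigma K_0Z)+\tr H\le\tr(K_0Z^2+H)=\tr Z .
\]
Let $\alpha_i,\beta_i,\nu_i$ be the increasingly ordered eigenvalues of $\max(I,K_0)$, $\max(I,K)$ and $K+H$. Since $K+H\succeq K$ and $K+H\succeq K_0+H=\max(I,K_0)$, we have $\nu_i\ge\beta_i\ge1$. Also $\cL_{T-1}=\sum_i(\log\beta_i+1/\beta_i)-\log\det K$. The derivative of $\log x+1/x$ is at most $1/4$, so
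\begin{equation}\label{two}
\cL_d-\cL_{T-1}\le\sum_i\Big(\log\frac{\nu_i}{\beta_i}+\frac1{\alpha_i}-\frac1{\beta_i}\Big)
\le\frac14\sum_i(\nu_i-\beta_i)+\sum_i\Big(\frac1{\alpha_i}-\frac1{\nu_i}\Big).
\end{equation}
If $M_0\preceq M$ differ by a matrix of rank at most $r$, and $\phi$ is nonincreasing with values in $[0,1]$, then eigenvalue interlacing gives $\tr\phi(M_0)-\tr\phi(M)\le r$. The first sum on the right of (\ref{two}) equals $\tr(I-K_0)_+-\tr(I-K)_+$. The second equals $\tr(K_0+H)^{-1}-\tr(K+H)^{-1}$. Each is therefore at most $r$.
\end{IEEEproof}

\section{Rate loss for stationary sources}

Let the frames come from a stationary Gaussian process with a positive $C^\infty$ spectral density $s$, and let $D_j=D\in(0,\langle s\rangle)$ for all $j$. Using independent test channels on consecutive segments shows that $R_d$ is subadditive in $T$. Hence $\bar R_d(D)=\lim_TR_d(\bD)/T$ exists. The JC rate per frame is Shannon's function \cite{Berger},
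\[
\bar R(D)=\tfrac12\langle\log\max(1,s/\theta)\rangle,\qquad\text{where }\ D=\langle\min(\theta,s)\rangle .
\]
Put $\Delta_d=\bar R_d(D)-\bar R(D)$.

The asymptotics of $\Delta_d$ involve one universal constant. Let
\begin{equation}\label{cstar}
\mathcal E(f)=\int_{\mathbb R}\big[(f(x)-x_+)^2+2x_-f(x)\big]\dd x,\qquad c_*=\inf_{f\in\mathcal F}\mathcal E(f).
\end{equation}
Here $\mathcal F$ is the class of $f\ge0$ with $\mathcal E(f)<\infty$ whose distributional Fourier transform is supported in $[-1,1]$.

We have $1/(3\pi)\le c_*<\infty$. Indeed, for $f\in\mathcal F$ the function $v=f-x_+\in L^2$ satisfies $v''=f''-\delta$. So $\hat v(\xi)=\xi^{-2}$ for $|\xi|>1$, and $\int v^2\ge1/(3\pi)$ by Plancherel's theorem. This also shows that $\hat v\in L^1$, so $v$ is bounded. For finiteness, convolve $x_+$ with the probability density proportional to $(\sin(x/6)/x)^6$. The result has $v(x)=O(|x|^{-4})$ and belongs to $\mathcal F$.

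\head{Theorem 5}{Cubic law} If $D>\min s$, then $\Delta_d>0$ for every $d$. If $s(\omega)=\theta$ has finitely many solutions in $(-\pi,\pi]$, then
\begin{equation}\label{cubic}
\lim_{d\to\infty}d^3\Delta_d=\frac{c_*}{8\pi}\sum_{\omega\in(-\pi,\pi]:\ s(\omega)=\theta}\Big(\frac{s'(\omega)}{s(\omega)}\Big)^2 .
\end{equation}

The finiteness assumption holds at every $D$ for every positive rational spectrum, and so for every stationary Gauss--Markov source of finite order. For example, let $s=(1-\rho^2)/|1-\rho e^{i\omega}|^2$ with $0<\rho<1$, and let $\frac{1-\rho}{1+\rho}<D<1$. If $s(\omega_0)=\theta$, then
\[
\Delta_d\sim\frac{c_*}{\pi}\Big(\frac{\rho\,\theta\sin\omega_0}{1-\rho^2}\Big)^2\frac1{d^3}.
\]

The forward and converse proofs are in Appendices~B and~C. The formula can be understood as follows. The JC test channel filters the source by $(1-\theta/s)_+$, which has a corner wherever $s$ crosses the water level with nonzero slope. A filter which looks $d$ frames ahead must round each corner over a band of width about $1/d$, at a cost of about $1/d^2$ per unit frequency. Problem (\ref{cstar}) describes the best rounding. The passage from polynomials to band-limited functions is the one familiar from Bernstein's work on the approximation of $|x|$.

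\section{Concluding remarks}
For Gaussian sources and MSE, we have determined when a delayed sequential system attains the JC rate, and how much it loses otherwise. Among binding tuples of an irreducible source, exact matching with less than full delay is confined to $\DJC$ up to a null set. Approximate matching holds everywhere, with a loss per frame of order $k/d$ in the worst case and $d^{-3}$ for a fixed stationary source. We have not found a closed form for $c_*$ or the best constant in Theorem~4, and we have treated the sum-rate only.

\appendices
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Lemma proof}
Regard $\lambda_1,\ldots,\lambda_n$ as indeterminates, and let $\chi(x)=\det(xI-\Lambda\Sigma)$. We find the Galois group of $\chi$ over $\mathbb R(\lambda)$ and use it to exclude cancellation. Galois groups are used for a related purpose, the nonvanishing of minors of eigenvector matrices, in \cite{Emm}.

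\subsection{Irreducibility}
Suppose that $\chi$ is reducible. By Gauss's lemma, $\chi=fg$ with $f,g\in\mathbb R[\lambda][x]$ monic of positive degree. Since $\chi$ has degree one in each $\lambda_j$, the factors involve complementary sets $S$ and $S'$ of the $\lambda_j$. Both factors are homogeneous in $(x,\lambda)$. A factor free of $\lambda$ would therefore be a power of $x$, contrary to $\chi(0)\ne0$. So $S$ and $S'$ are nonempty. Put $x=1$, and identify each factor by setting the variables of the other to zero. This gives
\[
\det(I-\Lambda\Sigma)=\det(I-\Lambda_S\Sigma_S)\det(I-\Lambda_{S'}\Sigma_{S'}).
\]
The top coefficients yield $\det\Sigma=\det\Sigma_S\det\Sigma_{S'}$. This means $I(\bX_S;\bX_{S'})=0$, which contradicts the irreducibility of $\Sigma$.

\subsection{The Galois group}
We use the following theorem \cite[Sec.~8.10]{vdW}. Suppose that a monic polynomial over a unique factorization domain and its reduction modulo a prime ideal both have distinct roots. Then the Galois group of the reduction is, as a permutation group, a subgroup of the Galois group of the polynomial.

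We show by induction that the group of $\chi$ is the symmetric group $S_n$. The case $n=1$ is trivial. For $n\ge2$, let $j$ be a leaf of a spanning tree of the graph of $\Sigma$. Deleting row and column $j$ leaves an irreducible matrix, with corresponding polynomial $\chi_0$. Modulo $\lambda_j$ we have $\chi\equiv x\chi_0$, which has distinct roots. So the group of $\chi$ contains a copy of $S_{n-1}$ fixing one root. It is transitive because $\chi$ is irreducible. Hence it has order $n!$.

\subsection{The corner entry}
Let $p(x)$ be the $(1,n)$ entry of the adjugate of $xI-\Lambda\Sigma$. Then $\deg p\le n-2$ and $p/\chi=\sum_{m\ge0}x^{-m-1}[(\Lambda\Sigma)^m]_{1n}$. If $m$ is the graph distance from $1$ to $n$, distinct shortest paths contribute distinct monomials in $\lambda$ to $[(\Lambda\Sigma)^m]_{1n}$. Hence $p\ne0$. For the roots $\mu_1,\ldots,\mu_n$ of $\chi$, put
\[
w_i=\frac{(\mu_i-1)\,p(\mu_i)}{\mu_i\,\chi'(\mu_i)} .
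\]
Suppose that $\sum_{i\in\mathcal I}w_i=0$ for some $\mathcal I$ with $0<|\mathcal I|<n$. By Galois symmetry, the same holds for all subsets of that size. So the $w_i$ are equal, and hence zero. Then the nonzero polynomial $(x-1)p(x)$, of degree less than $n$, has $n$ distinct roots, which is impossible.

The product of all these subset sums is thus nonzero, and it is symmetric in the roots. After multiplication by a sufficiently high power of $\chi(0)\operatorname{disc}(\chi)$, it becomes a nonzero polynomial in $\lambda$ divisible by $\operatorname{disc}(\chi)$. At a positive $\lambda$ outside its zero set, the eigenvalues are simple and none of the subset sums vanishes. The spectral projections of $\Lambda\Sigma$ are $\operatorname{adj}(\mu_iI-\Lambda\Sigma)/\chi'(\mu_i)$, and $\Gamma'(\Lambda\Sigma)=\Lambda^{1/2}P\Lambda^{-1/2}$. Therefore $\sqrt{\lambda_1/\lambda_n}\,P_{1n}=\sum_{\mu_i>1}w_i\ne0$. \hfill\IEEEQED

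\section{Theorem 5 forward proof}
In Appendices B--D the source is scaled so that $\theta=1$. We put $u=1-1/s$ and note that $2\bar R(D)+D=\langle F(s)\rangle$. A filter $g(\omega)=\sum g_ne^{in\omega}$, with real $g_n$, maps a process $X$ to the process $(gX)_j=\sum_ng_nX_{j+n}$.

\subsection{The test channel}
Let $h>0$ be an even trigonometric polynomial of degree at most $d$, and let $t>0$. Put $Y=hX+N$, where $N$ is an independent stationary Gaussian process with spectral density $th$. Use this reproduction for $d<j\le T-d$, and code the other $2d$ frames separately, at a cost independent of $T$. The result is $d$-admissible. By Szeg\H{o}'s theorem \cite{GS}, its rate per frame tends to $\frac12\langle\log(1+hs/t)\rangle$. Thus, if
\begin{equation}\label{dist}
\langle(1-h)^2s\rangle+t\langle h\rangle=D,
\end{equation}
then
\begin{equation}\label{psi}
2\Delta_d\le\Psi(h,t):=\big\langle\log(1+hs/t)+(1-h)^2s+th-F(s)\big\rangle .
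\end{equation}
The pair $(h,t)=(u_+,1)$ satisfies (\ref{dist}), and both $\Psi$ and $\partial_t\Psi=\langle h-hs/(t(t+hs))\rangle$ vanish there.

\subsection{Choice of the filter}
Let $\omega_i$ be the points where $u$ changes sign. Let $\sigma_i=\pm1$ be the sign of $u$ just to the right of $\omega_i$, and let $\kappa_i=|u'(\omega_i)|=|s'(\omega_i)|$. At any other zero of $u$ we have $s'=0$, and $u_+$ is smooth nearby. A partition of unity, symmetric under $\omega\mapsto-\omega$, gives
\[
u_+(\omega)=\phi_0(\omega)+\sum_{i\ge1}\phi_i(\omega)\,(\sigma_i(\omega-\omega_i))_+ .
\]
Here all the $\phi_i$ are smooth and nonnegative. For $i\ge1$ they are supported in small disjoint intervals about the $\omega_i$, and $\phi_i(\omega_i)=\kappa_i$.

Fix $f\in\mathcal F$, and let $v=f-x_+$ and $m=d-\sqrt d$. Define
\[
\tilde h=\phi_0+\sum_{i\ge1}\phi_if_i\ \ge0,\qquad f_i(\omega)=\frac1mf(\sigma_im(\omega-\omega_i)).
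\]
As a function on $\mathbb R$, $f_i$ has spectrum in $[-m,m]$ and is $O(1+|\omega|)$ uniformly in $m\ge1$. For $|n|>d$, split $\phi_i$ by a smooth frequency cutoff into a part with spectrum in $\{|\xi|\le(|n|-m)/2\}$ and a remainder. The first part contributes nothing to $\int\phi_if_ie^{-in\omega}\dd\omega$. Since $\phi_i$ is a Schwartz function, the remainder has norm $O((|n|-m)^{-q})$ in $L^1((1+|\omega|)\dd\omega)$, for every $q$. So the Fourier coefficients of $\tilde h$ with $|n|>d$ have absolute sum $o(d^{-4})$.

Let $h$ be the partial Fourier sum of $\tilde h$ of degree $d$, plus $d^{-4}$. For large $d$, $h$ is positive and even, and $\sup|h-\tilde h|=O(d^{-4})$.

\subsection{Analysis of the rate}
Put $\eta=\tilde h-u_+=m^{-1}\sum_{i\ge1}\phi_i\,v(\sigma_im(\omega-\omega_i))$. This is $O(1/m)$ because $v$ is bounded. Expanding separately for $s\ge1$ and $s<1$, the integrand of $\Psi(\tilde h,1)$ is
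\[
(1-s)_+\,\eta+\big(s-\tfrac12\min(1,s)^2\big)\eta^2+O(|\eta|^3).
\]
On the support of $\phi_i$, substitute $\omega=\omega_i+\sigma_ix/m$. Then $m(1-s)_+$ is $O(x_-)$ and tends to $\kappa_ix_-$. Since $v^2$ and $x_-v=x_-f$ are integrable, dominated convergence gives
\begin{equation}\label{limit}
\lim_{d\to\infty}d^3\,\Psi(h,1)=\frac1{2\pi}\sum_i\kappa_i^2\int\big(x_-f+\tfrac12v^2\big)\dd x=\frac{\mathcal E(f)}{4\pi}\sum_i\kappa_i^2 .
\end{equation}

\subsection{Analysis of the distortion}
Since $v\in L^2$, we have $\int_{|x|\le\pi m}|v|=o(\sqrt m)$, and so $\langle|h-u_+|\rangle=o(d^{-3/2})$. Also $\langle u_+\rangle>0$, because $D<\langle s\rangle$. Hence (\ref{dist}) holds for some $t=1+o(d^{-3/2})$. The formula for $\partial_t\Psi$ shows that this derivative is $o(d^{-3/2})$ between $1$ and $t$. Thus $\Psi(h,t)=\Psi(h,1)+o(d^{-3})$. Combining (\ref{psi}) and (\ref{limit}), and taking the infimum over $f$, proves the upper bound in (\ref{cubic}). \hfill\IEEEQED

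\section{Theorem 5 converse proof}

\subsection{A stationary form of Theorem 1}
Let $a$ be the minimum-phase spectral factor of $s$. Thus $|a|^2=s$, both $a$ and $1/a$ are smooth and contain only frequencies $n\le0$, and $X=aW$ with $W$ white. Let $\mathcal B_d$ be the closed real span in $L^2$ of $\{e^{in\omega}:n>d\}$. The function $z\mapsto\Gamma(|z|^2)$ on $\mathbb C$ has gradient $2G(z)$, where $G(z)=\Gamma'(|z|^2)z$. Its Hessian vanishes for $|z|<1$, and has eigenvalues $2\pm2|z|^{-2}$ for $|z|>1$. So it is convex with a $4$-Lipschitz gradient.

Let $b\in\mathcal B_d$ be a trigonometric polynomial, and let $\widetilde X=(a+b)W$. Let $\bY$ be feasible in (\ref{Rd}), and conditionally independent of $W$ given $\bX$. Then (\ref{indep}) holds, so $E(\widetilde X_j-Y_j)^2\le D+\langle|b|^2\rangle$. Also $I(\widetilde X^T;\bY)\le I(\bX;\bY)$. Apply (\ref{rwf}) to $\widetilde X^T$, divide by $T$, and use Szeg\H{o}'s theorem. This gives
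\[
2\bar R_d(D)+D+\langle|b|^2\rangle\ge\langle F(|a+b|^2)\rangle .
\]
Since $a\perp b$, this is the same as
\begin{equation}\label{sdual}
2\Delta_d\ge\langle\Gamma(|a|^2)-\Gamma(|a+b|^2)\rangle .
\end{equation}
By continuity in $L^2$, (\ref{sdual}) holds for all $b\in\mathcal B_d$.

\subsection{Reduction to a filter}
The functional $b\mapsto\langle\Gamma(|a+b|^2)\rangle$ is convex, continuous and coercive. So it has a minimizer $b\in\mathcal B_d$. Put $z=a+b$, $g=G(z)$ and $h=g/a$. The Fourier coefficients of $g$ are real and $g\perp\mathcal B_d$. Hence $g$, and therefore $h$, contains only frequencies $n\le d$.

Let $\gamma(y)=\Gamma(y^2)$, so that $\gamma'(|z|)=2|g|$ and $\gamma'(|a|)=2\sqrt s\,u_+$. Since $g\perp b$, the right side of (\ref{sdual}) is the mean of
\[
\gamma(|a|)-\gamma(|z|)-2\re\big(\bar g(a-z)\big)
=\big[\gamma(|a|)-\gamma(|z|)-\gamma'(|z|)(|a|-|z|)\big]+2s(|h|-\re h).
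\]
A convex function with a $4$-Lipschitz derivative satisfies
\[
\gamma(y)-\gamma(y_0)-\gamma'(y_0)(y-y_0)\ge\tfrac18(\gamma'(y)-\gamma'(y_0))^2 .
\]
Use this with $y=\max(1,|a|)$ and $y_0=|z|$, noting that $\gamma$ and $\gamma'$ vanish on $[0,1]$. We obtain $2\Delta_d\ge\langle e\rangle$, where
\begin{equation}\label{edef}
e=\frac s2(|h|-u_+)^2+2\sqrt s\,(1-\sqrt s)_+|h|+2s(|h|-\re h).
\end{equation}
All three terms are nonnegative.

If $\Delta_d=0$, then $h=u_+$ almost everywhere. A real function with no frequencies above $d$ is a trigonometric polynomial. But if $D>\min s$, then $u_+$ vanishes on an interval without vanishing identically. This proves the first assertion.

\subsection{Taking limits}
Pass to a sequence of delays along which $d^3\Delta_d$ tends to its lower limit, which is finite by Appendix~B. Then $\langle e\rangle=O(d^{-3})$. For each $\omega_i$ with $\kappa_i>0$, define on $\mathbb R$
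\[
f_d(x)=\frac d{\kappa_i}\,h\Big(\omega_i+\frac{\sigma_ix}d\Big),\qquad
\tau_d(x)=\frac d{\kappa_i}\,u_+\Big(\omega_i+\frac{\sigma_ix}d\Big).
\]
Both have period $2\pi d$. Moreover $\tau_d=O(|x|)$ uniformly in $d$, and $\tau_d\to x_+$ locally uniformly. By (\ref{edef}), the integrals over one period satisfy
\[
\int(|f_d|-\tau_d)^2\dd x=O(1),\qquad\int(|f_d|-\re f_d)\dd x=O(1/d).
\]
The first estimate bounds $f_d$ in $L^2(\mathbb R,(1+x^2)^{-2}\dd x)$. Since $\big||f_d|-f_d\big|^2=2|f_d|(|f_d|-\re f_d)$, the second estimate and the Cauchy--Schwarz inequality show that $|f_d|-f_d\to0$ locally in $L^1$. So, along a subsequence which may be taken common to all $i$, $f_d$ and $|f_d|$ converge weakly in the weighted space to the same limit $f^{(i)}\ge0$.

This convergence also holds in the sense of tempered distributions. Each $f_d$ has spectrum in the half-line $\{\sigma_i\xi\le1\}$, and hence so does $f^{(i)}$. Because $f^{(i)}$ is real, its spectrum is symmetric. It therefore lies in $[-1,1]$.

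Fix $\ell>0$, and integrate the first two terms of (\ref{edef}) over the intervals $|\omega-\omega_i|\le\ell/d$, which are disjoint for large $d$. Uniformly for $|x|\le\ell$, we have $s\to1$ and $2d(1-\sqrt s)_+\to\kappa_ix_-$. Weak lower semicontinuity of the $L^2$ norm gives
\[
\liminf_{d\to\infty}2d^3\Delta_d\ge\frac1{2\pi}\sum_i\kappa_i^2\int_{-\ell}^{\ell}\Big[\tfrac12(f^{(i)}-x_+)^2+x_-f^{(i)}\Big]\dd x .
\]
Letting $\ell\to\infty$ shows that $\mathcal E(f^{(i)})<\infty$. So $f^{(i)}\in\mathcal F$ and $\mathcal E(f^{(i)})\ge c_*$. This proves the lower bound in (\ref{cubic}). \hfill\IEEEQED

\section{Theorem 4(ii) proof}
Let $b_0$ be the orthogonal projection of $G(a)$ on $\mathcal B_d$, and take $b=-b_0/2$ in (\ref{sdual}). The Lipschitz bound on the gradient gives
\begin{equation}\label{tail}
2\Delta_d\ge-2\re\langle\overline{G(a)}\,b\rangle-2\langle|b|^2\rangle=\tfrac12\langle|b_0|^2\rangle .
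\end{equation}
Let $m=\lfloor d/k\rfloor+1$, $\epsilon=1/(16m)$, $\rho=1-\epsilon$, and
\[
a_1(\omega)=\frac{\sqrt2\,\epsilon}{1-\rho e^{-i\omega}},\qquad a(\omega)=a_1(k\omega),\qquad D=\langle\min(1,|a|^2)\rangle .
\]
This is a stationary $k$-th order source with $\theta=1$. Put
\[
u_1=1-|a_1|^{-2}=\frac12-\frac{2\rho\sin^2(\omega/2)}{\epsilon^2}\ge\frac12\Big(1-\frac{\omega^2}{\epsilon^2}\Big),
\]
so that $\langle(u_1)_+\rangle\ge\epsilon/(3\pi)$. At the points of $(-\pi,\pi]$ where $u_1>0$, we have $|\omega|\le2\epsilon$ and $|a_1|>1$. There, too, $|\arg a_1|\le\pi/4$, because $1-\rho e^{-i\omega}$ has real part at least $\epsilon$ and modulus less than $\sqrt2\,\epsilon$. For $0\le n<2m$, the argument of $a_1e^{-in\omega}$ is thus at most $\pi/4+1/4<\pi/3$ in absolute value. So the $n$-th Fourier coefficient of $G(a_1)=(u_1)_+a_1$ is at least $\epsilon/(6\pi)$.

This is also the $kn$-th coefficient of $G(a)$, and $kn>d$ for $n\ge m$. Summing over $m\le n<2m$ in (\ref{tail}) gives
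\[
\Delta_d\ge\frac m4\Big(\frac\epsilon{6\pi}\Big)^2=\frac1{(192\pi)^2\,m}\ge\frac1{(192\pi)^2}\cdot\frac k{k+d}.
\]
\hfill\IEEEQED

\end{document}
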